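\documentclass{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cl}{\mathrm{clFDR}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Finite Mixtures Are Least Favorable for Multiple Testing with Heterogeneous Multinomial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional local false discovery rate (clFDR) procedures for multinomial data assume that the effects follow a finite mixture with a null component. Real effects need not do so, and bounded counts do not identify their distribution. This paper shows that for every distribution of effects there is one finite mixture that gives the data the same law and has the largest possible clFDR at every data point and sample size, simultaneously for point, one-sided and directional hypotheses. This mixture is therefore least favorable for every procedure and every number of tests. It determines the largest fraction of discoveries that a valid procedure can make. That fraction is attained with finite-sample FDR control, and asymptotically by maximum likelihood with added pseudo-null observations. We also study mixtures fitted with too few components. If the sample sizes are equal, every stationary point of the penalized likelihood estimates the null proportion conservatively, up to an explicit error. If there are two sample sizes, the global maximizer can reject every hypothesis when a third of them are null.
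\end{abstract}

Keywords: False Discovery Rate; Heterogeneity; Least favorable distribution; Mixture model; Multinomial; Partial identification

\section{Introduction}
A sequencing survey of a microbial community yields counts for hundreds or thousands of species, and most species are seen only a few times. In the wheat rhizosphere study of \citet{HWA}, the totals for 778 species run as high as 911, yet 59\% of them are at most 10. Those authors observed that procedures based on $p$-values or $Z$-scores favor abundant species over species with large effects. They proposed to model the effects by a finite mixture with a null component and to rank species by a local false discovery rate \citep{Efron01,SunCai07} computed given the totals. This clFDR procedure controls the FDR when the mixture is known.

The finite mixture is the weak point of that theory. \citet{Asare26} extend the method to composite null hypotheses, and their guarantee assumes a consistently estimated finite mixture with no atom on the null boundary. Empirical Bayes tests can be sensitive to a misspecified prior \citep{SeoLim26}. Nor can the distribution of effects simply be estimated nonparametrically, as \citet{SunMcL12} do for continuous data, because bounded counts determine only finitely many of its moments. Posterior quantities are then known only within bounds \citep{LCG91,SivBer93,IgnWag22}. \citet{KW21} compute such bounds by linear programming, and find the worst-case risk of each decision rule by a further linear program. So the basic question is what can be discovered when nothing is assumed about the effects, and whether a clFDR procedure is still the way to discover it.

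Sections \ref{sec model} and \ref{sec standard} set up the problem. Section \ref{sec lfm} contains the main result. Among all effect distributions that give the data the same law, the one with the largest atom at the null value is a finite mixture, and it is the worst case for all procedures at once. Testing under an arbitrary, unidentified distribution thus reduces exactly to testing under a model of the form used by \citet{HWA}. Section \ref{sec procedure} derives the optimal number of discoveries and gives two procedures that attain it. Section \ref{sec hetero} shows that an underfitted mixture has a protection against misspecification, and that heterogeneous sample sizes destroy it. Section \ref{sec application} works through an example.

The tools come from the theory of moments. The extremal mixture is a canonical representation in the sense of Markov and Krein, and the majorant in the proof of Theorem \ref{thm lfm} is the Markov--Stieltjes construction \citep{KarStu66}. \citet{LCG91} and \citet{Lindsay95} used such representations to describe what a discrete mixture identifies, and \citet{LinRoe92,LinRoe97} used sign changes to study underfitted mixtures. The contribution here is that a single representation is extremal for all data points, sample sizes and procedures, together with the consequences for FDR control and for maximum likelihood. We have not found these results in earlier work.

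\section{Model and objective}\label{sec model}
Species $m=1,\dots,M$ is counted in $N\ge2$ groups with covariate values $x_1<\dots<x_N$. Given its total $N_m=n$ and its effect $\beta_m=\beta$, the count vector $\mathbf Y_m$ is multinomial with cell probabilities $e^{\beta x_j}/Z(\beta)$, where $Z(\beta)=\sum_je^{\beta x_j}$. The statistic $T_m=\mathbf x^T\mathbf Y_m$ is sufficient. It takes values in a set $S_n$ of $d_n$ points, with
\begin{equation}\label{pmf}
p(t|n;\beta)=c_n(t)e^{\beta t}/Z(\beta)^n,\qquad c_n(t)>0 .
\end{equation}
We extend \eqref{pmf} by continuity to $\beta\in B=[-\infty,\infty]$, so that $\beta=-\infty$ and $\beta=\infty$ give point masses at the smallest and largest points of $S_n$.

The triples $(\beta_m,N_m,\mathbf Y_m)$ are independent and identically distributed, and $\omega(n)=\Pr(N_m=n)$. Partition the positive integers into finite \emph{blocks}. Given $N_m=n$ in block $b$, the effect has an arbitrary distribution $G_b$ on $B$, and we write $G=(G_b)$. If one block contains all the sample sizes, effects are independent of abundance, as in \citet{HWA}. If every block is a single integer, nothing is assumed about the joint law of $(\beta_m,N_m)$. The marginal probability mass function is $f_G(t|n)=\int p(t|n;\beta)\,dG_b(\beta)$ for $n\in b$.

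Fix a real null value $\gamma_0$ and consider the null sets
$$\Theta_0=\{\gamma_0\},\qquad \Theta_-=[-\infty,\gamma_0],\qquad \Theta_+=[\gamma_0,\infty].$$
A discovery is a claim that $\beta_m\notin\Theta$, where $\Theta$ belongs to a fixed nonempty collection $\mathcal T$ of these sets. The choice $\mathcal T=\{\Theta_0\}$ is the usual point null. The choice $\{\Theta_-\}$ with $\gamma_0>0$ asks for non-negligible positive effects, and $\{\Theta_-,\Theta_+\}$ with $\gamma_0=0$ asks for signs. A procedure, possibly randomized, makes at most one claim per species. It makes $R$ claims, of which $V$ are false, and $\mathrm{FDR}=E[V/\max(R,1)]$. The objective is to make $R$ large while keeping $V/R$ below $\alpha$ for every $G$.

\section{Standard FDR procedures}\label{sec standard}
The procedure of \citet{BH95} and its adaptive versions \citep{STS04} need no model for the effects. They use only $p$-values computed at $\gamma_0$. Local FDR procedures use the posterior probabilities
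$$\cl_G(t,n;\Theta)=\frac{\int_\Theta p(t|n;\beta)\,dG_b(\beta)}{f_G(t|n)},\qquad L_G(t,n)=\min_{\Theta\in\mathcal T}\cl_G(t,n;\Theta),$$
where a ratio with zero denominator is read as 1. Given all the data $\mathbf Y$, the effects are independent, and a claim that $\beta_m\notin\Theta$ is false with probability $\cl_G(T_m,N_m;\Theta)$.

Suppose each species has a score attached to a claim. The \emph{step-up rule} of \citet{SunCai07} at level $\alpha$ makes the claims with the $k$ smallest scores, where $k$ is the largest integer for which these scores sum to at most $k\alpha$. Ties are broken arbitrarily. Two facts about the rule are used below. No larger set of species has average score at most $\alpha$. Also, if every score is at least the posterior probability that its claim is false, then $E[V|\mathbf Y]\le\alpha R$.

The scores $L_G(T_m,N_m)$ are not available even as $M\to\infty$. The data determine $f_G$, but in general they do not determine the numerator of $\cl_G$.

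\section{The least favorable mixture}\label{sec lfm}
Consider one block. Suppose a distribution on $B$ is finitely supported, with $k$ real atoms other than $\gamma_0$ and $e\in\{0,1,2\}$ infinite atoms. Define its \emph{index} to be $2k+e$. The mixture of \citet{HWA} with $K$ non-null components has index $2K$.

\begin{theorem}\label{thm lfm}
Fix $n$ and a distribution $G$ on $B$. Let $\mathcal G$ be the set of distributions $H$ on $B$ with $f_H(\cdot|n)=f_G(\cdot|n)$.
\begin{itemize}
\item[(a)] Exactly one $G^\circ\in\mathcal G$ maximizes $H(\{\gamma_0\})$. It is finitely supported and has index at most $d_n-1$. If $G$ itself has index at most $d_n-1$, then $G^\circ=G$.
\item[(b)] For every $H\in\mathcal G$, $n'\le n$, $t\in S_{n'}$ and $\Theta\in\{\Theta_0,\Theta_-,\Theta_+\}$,
$$f_H(t|n')=f_{G^\circ}(t|n')\quad\mbox{and}\quad \cl_H(t,n';\Theta)\le\cl_{G^\circ}(t,n';\Theta).$$
\end{itemize}
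\end{theorem}

\noindent\textit{Proof:} Write $S=S_n$, $d=d_n$ and $p_t(\beta)=p(t|n;\beta)$. Let $U$ be the space of functions $q=\sum_{t\in S}h(t)p_t$. For $q\in U$, the integral $\int q\,dH$ is the same for all $H\in\mathcal G$.

By Rolle's theorem, a nonzero sum of $j$ exponentials $u_se^{\beta s}$ has at most $j-1$ real zeros, counted with multiplicity. Also $q(-\infty)=h(\min S)$ and $q(\infty)=h(\max S)$. Hence if $h\ne0$, then $q$ has at most $d-1$ zeros in $B$, with real zeros counted by multiplicity and infinite zeros counted once. In particular, the vectors $p(\cdot|n;\beta)$ at $d$ or fewer distinct points of $B$ are linearly independent.

(a) The set $\mathcal G$ is weakly compact and $H(\{\gamma_0\})$ is upper semicontinuous, so a maximizer $G^\circ$ exists. Write $G^\circ=\pi_0^\circ\delta_{\gamma_0}+G_1$, where $G_1(\{\gamma_0\})=0$. The vector $v=\int p(\cdot|n;\beta)\,dG_1$ lies in the convex cone of all mixtures of the $p(\cdot|n;\beta)$ by finite nonnegative measures. It is not interior to that cone, for otherwise $v-\epsilon p(\cdot|n;\gamma_0)$ would be such a mixture and the atom could be enlarged. A supporting hyperplane at $v$ gives a nonzero $q\in U$ with $q\ge0$ and $\int q\,dG_1=0$. So $G_1$ is carried by the zeros of $q$. The real zeros have even multiplicity, and the index bound follows. Any other maximizer has the same $v$, so its remainder is carried by the same zeros and equals $G_1$ by linear independence.

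Now suppose $G$ has index $2k+e\le d-1$. Delete from $S$ the $e$ endpoints that correspond to the infinite atoms, and choose $2k+1$ of the remaining points. Some nonzero combination $q$ of these $p_t$ has double zeros at the $k$ real atoms. It has no other real zero, so it can be scaled to satisfy $q\ge0$ and $q(\gamma_0)=1$. It also vanishes at the infinite atoms. Thus $H(\{\gamma_0\})\le\int q\,dH=\int q\,dG=G(\{\gamma_0\})$ for all $H\in\mathcal G$, and $G^\circ=G$.

(b) For $n'<n$, multiplying $p(t|n';\beta)$ by $\sum_sp(s|n-n';\beta)=1$ gives
$$p(t|n';\beta)=\sum_{s\in S_{n-n'}}\frac{c_{n'}(t)c_{n-n'}(s)}{c_n(t+s)}\,p_{t+s}(\beta).$$
The coefficients are positive. It is therefore enough to prove $\int_\Theta p_t\,dH\le\int_\Theta p_t\,dG^\circ$ for each $t\in S$. For $\Theta_0$ this is the definition of $G^\circ$, and $\Theta_+$ is symmetric to $\Theta_-$. So take $\Theta=\Theta_-$ and fix $t$.

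Let $G^\circ$ have index $2k+e$. Call $\gamma_0$ and the atoms of $G^\circ$ at which $p_t>0$ the \emph{nodes}. These are $\gamma_0$, the $k$ other real atoms, and $a\in\{0,1\}$ infinite atoms. The case $a=1$ occurs only if $t$ is the corresponding endpoint of $S$. Delete from $S$ the endpoints corresponding to the other $e-a$ infinite atoms. At least $2k+1+a$ points remain, including $t$, so choose a set $A\ni t$ of exactly that many. We seek $g(\beta)=\sum_{s\in A}u_se^{\beta(s-t)}$ with
$$g=1\mbox{ at nodes}\le\gamma_0,\qquad g=0\mbox{ at nodes}>\gamma_0,\qquad g'=0\mbox{ at real nodes}\ne\gamma_0 .$$
At an infinite node, the value of $g$ is its limit $u_t$. These are $|A|$ linear conditions. A solution of the homogeneous system has at most $2k+1$ nonzero terms and at least $2k+1$ real zeros, so it vanishes. Hence $g$ exists and is unique.

We claim that $g\ge1$ on $(-\infty,\gamma_0]$ and $g\ge0$ everywhere. If no node exceeds $\gamma_0$, then $g\equiv1$. Otherwise $g'$ is a nonzero sum of at most $|A|-1$ exponentials, so it has at most $2k+a-1$ real zeros. It vanishes at $k$ nodes. By Rolle's theorem it also vanishes inside each of the $k+a-1$ gaps between consecutive nodes, other than the gap immediately to the right of $\gamma_0$. These are therefore all its zeros, and they are simple. So $g$ decreases from 1 to 0 across that gap, and $g'$ changes sign at every zero. Moving outward in either direction, the zeros inside gaps are local maxima and the zeros at nodes are local minima. The claim follows.

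The function $q=gp_t=\sum_{s\in A}u_s\{c_n(t)/c_n(s)\}p_s$ belongs to $U$. It satisfies $q\ge p_t1_{\Theta_-}$ on $B$, with equality at every atom of $G^\circ$. (At an infinite atom that is not a node, both sides vanish.) Therefore
$$\int_{\Theta_-}p_t\,dH\le\int q\,dH=\int q\,dG^\circ=\int_{\Theta_-}p_t\,dG^\circ .$$
\eop

With several blocks, apply Theorem \ref{thm lfm} to each $G_b$ at the largest $n_b\in b$ with $\omega(n_b)>0$, and write $G^\circ=(G_b^\circ)$. This depends on $G$ only through the law of the data.

\begin{corollary}\label{cor all}
For every $G$, every $M$ and every procedure, the models $G$ and $G^\circ$ can be coupled so that the data and the claims coincide, and every claim that is false under $G$ is false under $G^\circ$.
\end{corollary}

\noindent\textit{Proof:} Generate the data from their common law and run the procedure. Draw independent uniform variables $W_m$. In either model, declare a claim that $\beta_m\notin\Theta$ false when $W_m$ is at most that model's $\cl(T_m,N_m;\Theta)$. This gives the correct law in each model, and Theorem \ref{thm lfm}(b) gives the inclusion.
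\eop

Thus $G^\circ$ maximizes the FDR, the familywise error rate, the ratio $E[V]/E[R]$ and every tail probability of $V/R$ among distributions that the data cannot tell from $G$. It also minimizes the expected number of true discoveries. A procedure controls one of these error rates for all $G$ if and only if it does so for all finite mixtures of index at most $d_{n_b}-1$ in each block.

For one fixed procedure, a finitely supported worst case would follow from Carath\'eodory's theorem. What matters is that $G^\circ$ does not depend on the procedure. The minimax problem over indistinguishable distributions is then the Bayes problem for $G^\circ$, which is the kind of problem studied by \citet{SunCai07}, \citet{HelRos21} and \citet{NieWu23}. At a single sample size the proof uses only the exponential form \eqref{pmf} and the finiteness of $S_n$. It therefore also covers the conditional distributions behind the Fisher, McNemar and Cochran--Armitage tests, with each set of margins as its own block.

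The theorem does not extend to a bounded null interval. Take $\mathbf x=(0,1)^T$ and $n=2$, let the success probability $u=e^\beta/(1+e^\beta)$ be uniform, and let the null be $u\in[1/3,2/3]$. The distribution $\frac14\delta_0+\frac34\delta_{2/3}$ has the same first two moments and has clFDR 1 at $t=2$. Its mirror image has clFDR 1 at $t=0$. A distribution with both properties would be carried by $[1/3,2/3]$, so its variance could not be $1/12$. Non-negligible effects of both signs can still be found by producing one list for $\beta>\epsilon$ and one for $\beta<-\epsilon$. Our results apply to each list.

\section{A conditional local FDR procedure for arbitrary effects}\label{sec procedure}
Put $L^\circ=L_{G^\circ}(T_1,N_1)$ and
$$r(\alpha)=\sup\{E[\phi]:\ \phi=\phi(T_1,N_1)\in[0,1],\ E[\phi\,(L^\circ-\alpha)]\le0\}.$$
This is the fraction of species obtained by accepting the smallest values of $L^\circ$ until their mean reaches $\alpha$. Call a sequence of procedures \emph{asymptotically valid} if $E[V]\le\alpha E[R]+o(M)$ for every $G$. This holds if $E[V]/E[R]\le\alpha+o(1)$. It also holds if $\Pr\{V>(\alpha+\epsilon)R\}\to0$ for each $\epsilon>0$. It excludes procedures that meet the FDR constraint by occasionally reporting a very unreliable list, which are discussed by \citet{NieWu23}.

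\subsection{The procedure}
To estimate the bound in Theorem \ref{thm lfm} from above, we use a confidence set for the marginal distributions, as in \citet{IgnWag22}. Let $M_n$ be the number of species with $N_m=n$, and let $\tilde F_n$ be the empirical distribution function of their $T_m$. Let $\mathcal C$ be the set of $H=(H_b)$ whose marginal distribution function at $n$ is uniformly within
$$\{\log(2M^2/\alpha)/(2M_n)\}^{1/2}$$
of $\tilde F_n$ whenever $M_n>0$. Define
$$\bar L(t,n)=\min_{\Theta\in\mathcal T}\ \sup_{H\in\mathcal C}\ \cl_H(t,n;\Theta),$$
with $\bar L=1$ if $\mathcal C$ is empty. Each supremum is a linear-fractional program in $H$. The procedure applies the step-up rule at level $\alpha(1-1/M)$ to the scores $\bar L(T_m,N_m)$, with each claim given by the minimizing $\Theta$.

\begin{theorem}\label{thm opt}
Let $0<\alpha<1$.
\begin{itemize}
\item[(a)] Every asymptotically valid sequence of procedures has $\limsup E[R]/M\le r(\alpha)$ under every $G$.
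\item[(b)] The procedure above has $\mathrm{FDR}\le\alpha$ for every $G$ and $M$, and it is asymptotically valid. If $\Pr(L^\circ=\alpha)=0$, then $R/M\to r(\alpha)$ in probability.
\end{itemize}
\end{theorem}

The proofs of this theorem and the later ones are in the Appendix. If $G$ is a finite mixture of index at most $d_{n_b}-1$ in each block, then $G^\circ=G$. In that case protection against all other distributions costs nothing asymptotically. The bound in (a) concerns procedures valid for arbitrary $G_b$. A model that links the blocks, such as a Poisson model for the totals, may allow more discoveries.

\subsection{Maximum likelihood estimation}
Now let one block contain all the sample sizes; finitely many blocks can be fitted one at a time. Write $l(H)=\sum_m\log f_H(T_m|N_m)$. For $\kappa>0$, let $\hat G$ maximize
\begin{equation}\label{pen}
l(H)+\kappa\log H(\{\gamma_0\})
\end{equation}
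over all distributions on $B$, and put $\hat\pi_0=\hat G(\{\gamma_0\})$. The penalty amounts to adding $\kappa$ species known to be null, a device used by \citet{Mur10} and \citet{Stephens17}. The criterion is concave in $H$. Since $\hat G$ has the largest null atom compatible with its fitted values, Theorem \ref{thm lfm} shows that it is a finite mixture. In the EM algorithm of \citet{HWA}, with posterior component probabilities $\hat z_{km}$, only the update of the weights changes:
$$\pi_0^{new}=\frac{\kappa+\sum_m\hat z_{0m}}{M+\kappa},\qquad \pi_k^{new}=\frac{\sum_m\hat z_{km}}{M+\kappa}\quad(k\ge1).$$
The \emph{plug-in procedure} applies the step-up rule at level $\alpha$ to the scores $L_{\hat G}(T_m,N_m)$.

\begin{theorem}\label{thm mle}
Let $G$ be arbitrary.
\begin{itemize}
\item[(a)] Suppose $\kappa\to\infty$ and $\kappa/M\to0$. Then $\hat G\to G^\circ$ weakly and $\hat\pi_0\to G^\circ(\{\gamma_0\})$, both in probability. For any $\mathcal T$, the plug-in procedure is asymptotically valid and has $\limsup\mathrm{FDR}\le\alpha$. If $\Pr(L^\circ=\alpha)=0$, then $R/M\to r(\alpha)$ in probability.
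\item[(b)] Suppose $\mathcal T=\{\Theta_0\}$, and let $\Lambda=\max_Hl(H)-l(G)$. For every $M$ and $\kappa>0$, on the event $R>0$,
$$E[V/R\,|\,\mathbf Y]\le\alpha+\frac\Lambda\kappa+\left\{\frac{2(\Lambda+\kappa)}{R}\right\}^{1/2}.$$
Moreover, $E[\Lambda]\le D=\sum_{n:\omega(n)>0}(d_n-1)$. If lists shorter than $R_0$ are discarded, then $\mathrm{FDR}\le\alpha+D/\kappa+\{2(D+\kappa)/R_0\}^{1/2}$ for every $G$.
\end{itemize}
\end{theorem}

So the penalty selects, from all the distributions that fit the data, the one that is safe to use. Although it rewards mass only at $\gamma_0$, it also protects one-sided and directional claims. Part (a) needs no identifiability and no separation of the effects from $\gamma_0$, but it is pointwise in $G$. Part (b) is uniform in $G$ for the point null, although $D$ is large when the counts are large.

\section{The effect of heterogeneity on an underfitted mixture}\label{sec hetero}
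In practice \eqref{pen} is maximized over mixtures with a small number $K$ of non-null components, and EM may stop at a local maximum. We now ask what survives when $K$ is wrong.

Suppose first that every $N_m$ equals $n$, and drop $n$ from the notation. Let $\tilde f$ be the empirical mass function of the $T_m$. Consider $\hat G=\sum_{j=0}^K\hat\pi_j\delta_{\hat\gamma_j}$ with positive weights and distinct atoms in $B$, where $\hat\gamma_0=\gamma_0$, and put $\hat f=f_{\hat G}$. Call $\hat G$ \emph{stationary} if
\begin{equation}\label{stat}
\sum_t\frac{\tilde f(t)}{\hat f(t)}\,p(t|\hat\gamma_j)=1+\frac\kappa M-\frac{\kappa I(j=0)}{M\hat\pi_0},\qquad
\sum_t\frac{\tilde f(t)}{\hat f(t)}\,\dot p(t|\hat\gamma_j)=0 .
\end{equation}
The first equation is required for all $j$, and the second for the real $\hat\gamma_j$ with $j\ge1$. The dot denotes differentiation in $\beta$. These are the likelihood equations of \eqref{pen}. They hold at every local maximum and every fixed point of EM, once empty components are dropped and equal ones are merged.

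\begin{theorem}\label{thm anyK}
Suppose the sample sizes are equal and $\kappa>0$. For every $G$, every $K$ and every stationary $\hat G$,
$$G(\{\gamma_0\})\le\hat\pi_0+\frac{M}{4\kappa}\sum_t\frac{\{\tilde f(t)-f_G(t)\}^2}{p(t|\gamma_0)} .$$
The last term does not depend on $K$ or $\hat G$. Under $G$ its expectation is at most $1/\{4\kappa\min_tp(t|\gamma_0)\}$.
\end{theorem}

Thus, if $\kappa\to\infty$, neither a wrong $K$ nor a poor local maximum leads to asymptotic underestimation of the null proportion. The theorem concerns $\hat\pi_0$ and not the fitted denominator $\hat f$. The scores $\hat\pi_0p(t|\gamma_0)/\tilde f(t)$ use the observed frequencies instead, and they are asymptotically conservative for the point null for any $K$. The proof also shows that with $\kappa=0$ and $\tilde f=f_G$, every stationary mixture of index at most $d_n-1$ has $\hat\pi_0\ge G(\{\gamma_0\})$.

This protection is lost when unequal sample sizes are pooled, even if the effects are independent of the sample sizes.

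\begin{theorem}\label{thm fail}
Let $\mathbf x=(0,1)^T$, $\gamma_0=0$, $\mathcal T=\{\Theta_0\}$ and $0\le\kappa=o(M)$. For every $\alpha\in(0,0.3)$ there are a distribution $G$ with five atoms and $G(\{0\})>0.32$, and a distribution $\omega$ on two sample sizes, with the following property. With probability tending to one, every global maximizer of \eqref{pen} over mixtures with $K=2$ has $\hat\pi_0<\alpha$, and its plug-in procedure rejects all $M$ hypotheses. Hence $\mathrm{FDR}\to G(\{0\})$.
\end{theorem}

In the example, the abundant species fix the locations of the components. The rare species then force the fit to match the variance of the effects, which it can do only by emptying the null component. Theorems \ref{thm mle} and \ref{thm anyK} give two remedies: leave $K$ unrestricted, or fit each sample size separately and use the scores just described.

\section{Application}\label{sec application}
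We illustrate with a case in which $G^\circ$ is explicit. Let $\mathbf x=(0,1)^T$ and $n=8$. Let the success probability $u$ be uniform on $[0,1]$, and test $u\le1/2$ at $\alpha=0.05$. Each value of $T_m$ has probability $1/9$. The five-point Gauss--Legendre rule has the same first eight moments as the uniform distribution, has a node at $1/2$, and has index $8=d_8-1$. By Theorem \ref{thm lfm}(a) it is $G^\circ$. Its nodes are $0.047$, $0.231$, $0.5$, $0.769$, $0.953$, and its weights are $0.118$, $0.239$, $0.284$, $0.239$, $0.118$.

\begin{table}[ht]
\caption{Exact $p$-values and clFDR statistics for testing $u\le1/2$ with $n=8$ and uniform $u$.}\label{tab}
\begin{center}
\begin{tabular}{lcccc}\hline
$t$ & 8 & 7 & 6 & 5\\ \hline
$p$-value & 0.004 & 0.035 & 0.145 & 0.363\\
clFDR under $G$ & 0.002 & 0.020 & 0.090 & 0.254\\
clFDR under $G^\circ$ & 0.010 & 0.080 & 0.285 & 0.596\\ \hline
\end{tabular}
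\end{center}
\end{table}

The limiting discovery fractions follow from Table \ref{tab}. The BH procedure discovers a fraction $0.111$ of the species, or $0.118$ with randomized $p$-values. Storey's estimate of the null proportion from the exact $p$-values exceeds $0.77$ for every tuning value, which is too large to change the fraction $0.111$. The procedures of Section \ref{sec procedure} discover $r(0.05)=0.227$, about twice as many. An oracle that knows $G$ discovers $0.354$. No valid procedure can match it, however large $M$ is: under $G^\circ$, which gives the data the same law, 15\% of the oracle's discoveries are false.

\section*{Appendix}

\noindent\textbf{Proof of Theorem \ref{thm opt}}: (a) The value of $E[R]$ is the same under $G$ and $G^\circ$, so work under $G^\circ$. Let $\phi_M(t,n)$ be the average over $m$ of the probability that a claim is made about species $m$, given $(T_m,N_m)=(t,n)$. Then $E[R]=ME[\phi_M]$ and $E[V]\ge ME[\phi_ML^\circ]$. Validity gives $E[\phi_M(L^\circ-\alpha)]\le o(1)$. There are countably many cells $(t,n)$, so every subsequence has a further subsequence along which $\phi_M$ converges pointwise to some $\phi$. By dominated convergence, $\phi$ is feasible in the definition of $r(\alpha)$ and $E[\phi_M]\to E[\phi]\le r(\alpha)$.

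(b) The empirical distribution function of $k$ independent and identically distributed observations deviates from the true one by more than $\epsilon$ with probability at most $2e^{-2k\epsilon^2}$ \citep{Massart90}. Apply this given the sample sizes, to at most $M$ values of $n$. It gives $\Pr(G\notin\mathcal C)\le\alpha/M$. On the event $G\in\mathcal C$, each score bounds the posterior probability that its claim is false, so $E[V|\mathbf Y]\le\alpha(1-1/M)R$. Hence $\mathrm{FDR}\le\alpha$ and $E[V]\le\alpha E[R]+\alpha$.

Fix a cell $(t,n)$ of positive probability, with $n\in b$. Almost surely, the radius of the band at $n_b$ tends to zero and $\tilde F_{n_b}$ converges to the true distribution function. So if $H^{(M)}\in\mathcal C$ along a subsequence, every weak limit of $H_b^{(M)}$ has the same marginal at $n_b$ as $G_b$. The null sets are closed, so the numerator of $\cl_H(t,n;\Theta)$ is upper semicontinuous in $H_b$. The denominator is continuous. Since $\mathcal C$ is nonempty with probability tending to one, Theorem \ref{thm lfm}(b) gives
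\begin{equation}\label{usc}
\bar L(t,n)\le L_{G^\circ}(t,n)+o_p(1).
\end{equation}

Assume $\Pr(L^\circ=\alpha)=0$. If $\Pr(L^\circ<\alpha)=0$, then $r(\alpha)=0$ and (a) finishes the proof. Otherwise fix $\epsilon>0$. Mix a nearly optimal $\phi$ with a small multiple of $I(L^\circ<\alpha)$, and then truncate it. This yields a $\phi$ supported on finitely many cells, with $E[\phi]>r(\alpha)-\epsilon$ and $E[\phi(L^\circ-\alpha)]<0$. From each cell select a fraction $\phi(t,n)$ of its species, rounding down. The selected set has size $M\{E[\phi]+o_p(1)\}$. By \eqref{usc}, its average score is below $\alpha(1-1/M)$ with probability tending to one. The step-up rule makes at least that many claims, so $R/M\ge r(\alpha)-o_p(1)$. Together with (a), this gives convergence in probability.
\eop

\noindent\textbf{Proof of Theorem \ref{thm mle}}: Let $l_{\rm sat}$ be the log likelihood evaluated at the empirical mass functions $\tilde f(\cdot|n)$. Then
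$$0\le\Lambda\le l_{\rm sat}-l(G)=\sum_nM_n\,\mathrm{KL}\{\tilde f(\cdot|n)\,\|\,f_G(\cdot|n)\}.$$
Kullback--Leibler divergence is at most $\chi^2$ divergence, so the right side has expectation at most $D$.

(a) Note that $l(G^\circ)=l(G)$. Compare $\hat G$ with $(1-\epsilon)G^\circ+\epsilon\delta_{\gamma_0}$, where $\epsilon=\kappa/(M+\kappa)$. Since the penalty is nonpositive,
$$l(\hat G)\ge l(G)+M\log(1-\epsilon)+\kappa\log\epsilon=l(G)-o(M).$$
So $l_{\rm sat}-l(\hat G)=o_p(M)$. By Pinsker's inequality, $f_{\hat G}(\cdot|n)\to f_G(\cdot|n)$ in probability whenever $\omega(n)>0$. If $\pi_0^\circ=G^\circ(\{\gamma_0\})$ is positive, comparison with $G^\circ$ gives $\kappa\log(\pi_0^\circ/\hat\pi_0)\le\Lambda=O_p(1)$. Thus in all cases $\hat\pi_0\ge\pi_0^\circ-o_p(1)$.

Pass to subsequences along which these statements hold almost surely. Any weak limit of $\hat G$ has the same marginals as $G$, and its atom at $\gamma_0$ is at least the corresponding upper limit of $\hat\pi_0$. By the maximality and uniqueness in Theorem \ref{thm lfm}(a), the limit is $G^\circ$ and $\hat\pi_0\to\pi_0^\circ$. Hence $\hat G-\hat\pi_0\delta_{\gamma_0}$ converges weakly to a measure with no atom at $\gamma_0$. It follows that $\cl_{\hat G}\to\cl_{G^\circ}$ in probability, for all three null sets and at each of the finitely many cells of positive probability.

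Let $\Delta$ be the largest value of $(\cl_G-\cl_{\hat G})_+$ over these sets and cells. Then $\Delta\le1$, and $\Delta\to0$ in probability by Theorem \ref{thm lfm}(b). Since $E[V|\mathbf Y]\le(\alpha+\Delta)R$, both validity statements follow. The scores satisfy \eqref{usc}, so the last paragraph of the preceding proof gives $R/M\to r(\alpha)$.

(b) Put $z_m=f_G(T_m|N_m)/f_{\hat G}(T_m|N_m)$ and $\rho=G(\{\gamma_0\})/\hat\pi_0$. The derivative of \eqref{pen} at $\hat G$ in the direction of $G$ is nonpositive, so $\sum_m(z_m-1)+\kappa(\rho-1)\le0$. Adding $-\sum_m\log z_m\le\Lambda$ gives
$$\sum_m(z_m-1-\log z_m)+\kappa(\rho-1)\le\Lambda .$$
Now $z-1-\log z\ge(1-z)_+^2/2$ and $\rho\ge0$. Therefore $\rho-1\le\Lambda/\kappa$ and $\sum_m(1-z_m)_+^2\le2(\Lambda+\kappa)$.

If $\rho=0$ there are no false claims. Otherwise the true and fitted statistics $L_m$ and $\hat L_m$ satisfy $\hat L_m=L_mz_m/\rho$. Since $L_m\le1$,
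$$L_m-\hat L_m\le(1-z_m/\rho)_+\le(\rho-1)_++(1-z_m)_+ .$$
Sum over the $R$ discoveries, whose fitted statistics sum to at most $\alpha R$, and apply the Cauchy--Schwarz inequality. This proves the first bound. The FDR bound follows from Jensen's inequality.
\eop

\noindent\textbf{Proof of Theorem \ref{thm anyK}}: We use two classical rules \citep[Part Five, Chapter 1]{PolSze76}. First, for distinct real $\gamma_j$, a function $a_0e^{\gamma_0t}+\sum_{j=1}^k(a_j+b_jt)e^{\gamma_jt}$ whose coefficients are not all zero has at most $2k$ real zeros. Second, the number of real zeros of a nonzero sum $\sum_su_se^{\beta s}$, counted with multiplicity, is at most the number of sign changes of $u_s$ as $s$ increases.

Let $\hat G$ have index $2k+e$. The function
$$\beta\mapsto\sum_t\frac{\tilde f(t)}{\hat f(t)}\,p(t|\beta)-1-\frac\kappa M$$
belongs to the space $U$ from the proof of Theorem \ref{thm lfm}. By \eqref{stat} it is nonzero at $\gamma_0$ and has at least $2k+e$ zeros. Hence $2k+e\le d_n-1$. Let $S'$ be $S_n$ without the $e$ endpoints that correspond to infinite atoms, so that $|S'|\ge2k+1$.

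Consider the vectors $p(\cdot|\hat\gamma_j)$ and $\dot p(\cdot|\hat\gamma_j)$ that appear in \eqref{stat}. On $S'$, any linear combination of them equals $c_n(t)$ times a function of the form in the first rule. It follows that they are linearly independent. Put $\langle v,w\rangle=\sum_tv(t)w(t)/\hat f(t)$. There is then a unique
$$w=\sum_{j}a_jp(\cdot|\hat\gamma_j)+\sum_{j}b_j\dot p(\cdot|\hat\gamma_j)$$
that has inner product 1 with $p(\cdot|\gamma_0)$ and is orthogonal to all the other vectors. Set $h=w/\hat f$ and $q(\beta)=\sum_th(t)p(t|\beta)$. Then $q(\gamma_0)=1$, $q$ vanishes at the other atoms, and $q'$ vanishes at those that are real.

Because $q$ vanishes at the infinite atoms, $h$ vanishes outside $S'$. By the first rule, $h$ has at most $2k$ sign changes. By the second, $q$ has no real zeros beyond its $k$ double zeros. Hence $q\ge0$, and
\begin{equation}\label{cert}
G(\{\gamma_0\})\le\int q\,dG=\sum_tf_G(t)h(t).
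\end{equation}

Next, $\sum_t\hat f h=\int q\,d\hat G=\hat\pi_0$. Since each $\dot p(\cdot|\hat\gamma_j)$ sums to zero, we also have $\sum_t\hat fh=\sum_tw=\sum_ja_j$. Further, $\sum_t\hat fh^2=\langle w,w\rangle=a_0$. So the variance of $h$ under $\hat f$ is $s^2=a_0-\hat\pi_0^2$, and \eqref{stat} gives
$$\sum_t\tilde f(t)h(t)=\Big(1+\frac\kappa M\Big)\hat\pi_0-\frac{\kappa a_0}{M\hat\pi_0}=\hat\pi_0-\frac{\kappa s^2}{M\hat\pi_0}.$$
Let $\chi^2=\sum_t(\tilde f-f_G)^2/\hat f$. By the Cauchy--Schwarz inequality,
$$\sum_t(f_G-\tilde f)h=\sum_t(f_G-\tilde f)(h-\hat\pi_0)\le s\chi .$$
Combining these with \eqref{cert} and maximizing over $s$,
$$G(\{\gamma_0\})\le\hat\pi_0-\frac{\kappa s^2}{M\hat\pi_0}+s\chi\le\hat\pi_0+\frac{M\hat\pi_0\chi^2}{4\kappa}.$$
Finally, $\hat f(t)\ge\hat\pi_0p(t|\gamma_0)$ and $E\{\tilde f(t)-f_G(t)\}^2\le f_G(t)/M$.
\eop

\noindent\textbf{Proof of Theorem \ref{thm fail}}: Parametrize by the success probability $u$, so that the null value is $1/2$. Let $\pi_0=1-0.676(1-\alpha/2)$, which exceeds $0.324$. For a small $\eta>0$, let $G$ put mass $\pi_0$ at $1/2$, mass $0.45(1-\pi_0)$ at each of $1/2\pm\eta$, and mass $0.05(1-\pi_0)$ at each of $1/2\pm4\eta$. The fitted mixtures $H$ have centers $u_0=1/2$ and $u_1,u_2\in[0,1]$, and their parameters range over a compact set. Let $H^*$ put mass $\alpha/2$ at $1/2$ and split the rest equally between $1/2\pm1.3\eta$. Both $G$ and $H^*$ have mean $1/2$ and variance $1.69\eta^2(1-\alpha/2)$.

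\emph{Step 1: the best centers.} Let $\kl$ be the Bernoulli Kullback--Leibler divergence, and put
$$\Psi(H)=\int\min_{j=0,1,2}\kl(u,u_j)\,dG(u).$$
We show that for small $\eta$, $\Psi$ is minimized exactly when $\{u_1,u_2\}=\{1/2\pm1.3\eta\}$. Minimizing $\Psi$ means assigning the four non-null atoms to the three centers and then placing each free center optimally. The unique optimal position is the $G$-weighted mean of the atoms assigned to it. As $\eta\to0$, an assignment costs $(1-\pi_0)\eta^2\{Q+o(1)\}$. Here $Q$ is its squared-error cost for the points $\pm1$ with weight $0.9$ each and $\pm4$ with weight $0.1$ each, with one center fixed at 0.

In the squared-error problem, a side of 0 containing no free center costs at least $2.5$. A side containing one free center costs at least $0.81$. Equality holds only if that center is at distance $1.3$ and serves both points, since the other possibilities cost at least $0.9$. So, up to relabeling, $Q$ has a unique minimizing assignment, with $Q=1.62$. There are finitely many assignments, so the same one is uniquely best for small $\eta$. Fix such an $\eta$.

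\emph{Step 2: the population fit.} Let $D_n(H)=\mathrm{KL}\{f_G(\cdot|n)\,\|\,f_H(\cdot|n)\}$. Then $D_2(H^*)=0$. Use convexity, and bound $f_{H^*}$ below by one weighted component, to get $D_n(H^*)\le n\Psi(H^*)+O(1)$. In the other direction, $f_G$ is at least each of its weighted components, and $f_H$ is at most the largest of its unweighted components. So, with $T$ binomial $(n,u)$ and uniformly in $H$,
$$\frac{D_n(H)}n\ge\int E_u\Big[\min_j\kl(T/n,u_j)-\kl(T/n,u)\Big]dG(u)-O(1/n).$$
By Fatou's lemma and the lower semicontinuity of $\kl$, we have $\liminf D_n(H_n)/n\ge\Psi(H)$ whenever the parameters of $H_n$ converge to those of $H$.

Take $\omega(n)=n^{-2}$ and $\omega(2)=1-n^{-2}$. Let $H_n$ be any minimizer of
$$J_n=(1-n^{-2})D_2+n^{-2}D_n .$$
Comparison with $H^*$ shows that $D_2(H_n)\to0$ and $D_n(H_n)/n\le\Psi(H^*)+o(1)$. By Step 1, any limit of $H_n$ has free centers $1/2\pm1.3\eta$. It also has the variance of $G$, so its null weight is $\alpha/2$. We can therefore fix an $n$ for which every minimizer of $J_n$ has null weight below $\alpha$.

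\emph{Step 3: the sample fit.} As $M\to\infty$, the frequencies of the finitely many cells converge almost surely to positive limits. The penalty is nonpositive, and it is $o(M)$ at any fixed $H$ with positive null weight. So every limit point $\hat H$ of the sample maximizers satisfies $J_n(\hat H)\le J_n(H)$ for all such $H$. By mixing in a vanishing null weight, the same holds for all $H$. Thus $\hat\pi_0<\alpha$ for all large $M$.

The likelihood equation for the null weight shows that the fitted clFDR statistics sum to $(M+\kappa)\hat\pi_0-\kappa\le M\hat\pi_0<M\alpha$. (If $\hat\pi_0=0$, they all vanish.) The step-up rule therefore rejects every hypothesis, and $V/R\to\pi_0$.
\eop

\end{document}
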